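\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\al{\alpha}
\def\p{\partial}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\Lo{\mathcal L}
\def\Up{\mathcal U}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\bn{\mathbf n}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\br{\mathbf r}
\def\bs{\mathbf s}
\def\bt{\mathbf t}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bU{\mathbf U}
\def\bW{\mathbf W}
\def\bnu{\boldsymbol\nu}
\def\bsig{\boldsymbol\sigma}
\def\bPhi{\boldsymbol\Phi}
\def\bphi{\boldsymbol\varphi}
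\def\bpsi{\boldsymbol\psi}
\def\bgam{\boldsymbol\gamma}
\def\bXi{\boldsymbol\Xi}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universality of stratified elastic media with high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the limits of the linear elasticity problem in a clamped cylinder when the coefficients depend only on the axial variable, and no bound is imposed on their contrast or anisotropy. The stratification imposes no restriction on the limit. Every non-negative compact operator is a limit, in operator norm, of Green operators of finite stacks of homogeneous layers, each made of an isotropic matrix reinforced by two families of straight fibres. It follows that every non-negative lower semicontinuous quadratic functional is a Mosco limit of stratified elastic energies. We also characterize the memory effects that arise in elastodynamics.
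\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the effective behaviours that can be obtained by piling up homogeneous linear elastic layers, with no restriction on their number, thickness, contrast or anisotropy. If the elasticity tensors are uniformly bounded and uniformly positive definite, the answer is classical: the limit is again a stratified elastic medium, whose coefficients are given by explicit averages \cite{McCo,FrMu}. For diffusion equations, unbounded or degenerate coefficients lead to limits described by measures \cite{BoPi,GHM}, and D'Elia \cite{DE} exhibited a non-local limit of a laminate with degenerate anisotropic phases. In elasticity, Bellieud \cite{Be} studied an alternation of stiff and soft isotropic layers, and found membrane terms, bending terms of order four and memory effects. Bellieud and Cooper \cite{BeCo} identified the limit for isotropic layers with a fixed Poisson ratio, when the shear modulus and its inverse converge to measures without common atoms. They point out, in the introduction of their preprint, that fully anisotropic elasticity is out of the reach of their method.

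For general geometries, the range of possible limits is known. Camar-Eddine and Seppecher \cite{CaSe} proved that every non-negative lower semicontinuous quadratic functional vanishing on rigid motions is a Mosco limit of isotropic elastic energies. Their composites are three-dimensional networks, and their coefficients depend on all three variables. One expects a much smaller set of limits when the coefficients depend on one variable. We show that, for anisotropic layers in the clamped cylinder considered in \cite{Be,BeCo}, this expectation is wrong.

Let $\Om=\Om'\times(0,L)$, where $\Om'$ is any bounded domain of $\R^2$. We consider the problem
\begin{equation}\label{intro1}
-\dv\big(\ba(x_3)\be(\bu)\big)=\bff\quad\text{in }\Om,\qquad \bu\in H^1_0(\Om;\R^3),
\end{equation}
where $\ba$ is piecewise constant. Each layer consists of an isotropic matrix reinforced by two families of parallel fibres (see \eqref{material}). We denote by $G_\ba$ the map $\bff\mapsto\bu$. Our main result, Theorem \ref{thGreen}, states that, for the operator norm of $L^2(\Om;\R^3)$,
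\begin{equation}\label{intro2}
\overline{\{G_\ba\}}=\{\text{compact, self-adjoint, non-negative operators}\}.
\end{equation}
Thus a limit of stratified media need not be stratified. For example, a body containing a spherical inclusion can be imitated by a stack of homogeneous plates, uniformly over all loads of unit norm. The limit equation may also be of any order, or non-local with an arbitrary kernel.

We deduce in Theorem \ref{thMosco} that the Mosco closure of the stratified energies consists of all non-negative lower semicontinuous quadratic functionals. In Theorem \ref{thDyn} we show that the weak limits of the vibration problems are exactly the laws
\[
\bu(t)=\int_0^t\Big(\int_{[0,+\infty]}\frac{\sin((t-s)\sqrt\lambda)}{\sqrt\lambda}\,d\Lambda(\lambda)\Big)\bff(s)\,ds,
\]
written here for zero initial data, where $\Lambda$ is a positive operator-valued measure of total mass $I$.

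The proof rests on a controllability property of thin films. A thin layer with two stiff, almost horizontal families of fibres translates two components of the displacement in two different directions. These operations do not commute, and their commutators generate differential operators of every order. They all commute with horizontal translations, so they preserve the virtual work of a traction on a displacement frequency by frequency. The clamped lateral boundary destroys these conservation laws, and only the total virtual work remains. A film can therefore convert any finite family of displacements and tractions into any other one with the same virtual works, at an arbitrarily small cost in energy (Proposition \ref{propfilm}).

The use of almost rigid and almost free modes to guide strains and stresses goes back to Milton and Cherkaev \cite{MiCh}, and mechanisms are used in \cite{ASD,CaSe} to produce higher order and non-local energies. We estimate Green operators from both sides by the classical principles of minimum energy and minimum complementary energy. The approximation of solutions of a convolution equation by exponential solutions, used in the appendix, is in the spirit of Malgrange \cite{Ma}.

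Section \ref{secnot} fixes the notations and Section \ref{secres} contains the statements. Section \ref{sectools} introduces the model of thin film and recalls three classical results. The controllability property is established in Section \ref{secfilm}, by means of an approximation lemma proved in the appendix. The theorems are proved in Section \ref{secproof}.

\section{Notations}\label{secnot}

We write $x=(x',x_3)$ for the points of $\R^3$, $(\be_1,\be_2,\be_3)$ for the canonical basis, $\bu'=(u_1,u_2)$ for the horizontal part of a field $\bu$, and $\be(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$. The index $\al$ takes the values $1$ and $2$. Superscripts number the members of a family of fields. The set $\Om'\subset\R^2$ is bounded, open and connected, with diameter $D$. Its boundary need not be regular. We set
\begin{gather*}
H=L^2(\Om;\R^3),\qquad H'=L^2(\Om';\R^2),\\
\D=C_c^\infty(\Om';\R^2),\qquad \E=C^\infty(\R^2;\R^2).
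\end{gather*}
The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(\Om)$ for fields of three variables, and those of $L^2(\Om')$ for fields of two variables. In particular, they only involve the restrictions to $\Om'$ of the elements of $\E$. The letter $C$ denotes constants that may change from line to line.

For $\bs\in\R^2$ we set $\tau_\bs\phi=\phi(\cdot-\bs)$. We denote by $\R[\p]$ the algebra of real polynomials in $\p_1,\p_2$. The formal adjoint of an operator $P$ in $L^2(\R^2)$ is written $P^*$. For $P\in\R[\p]$ we have $Pe^{i\xi\cdot x'}=P(i\xi)e^{i\xi\cdot x'}$ and $P^*(i\xi)=P(-i\xi)$. A \emph{set of frequencies} is a finite set $S\subset\{\xi\in\R^2:\xi_1\xi_2\neq0\}$ such that $S=-S$. A complex function $c$ on $S$ is \emph{Hermitian} if $c(-\xi)=\overline{c(\xi)}$.

\section{Setting of the problem and results}\label{secres}

We fix once and for all a number $c_0\ge0$, the ratio of the Lam\'e coefficients of the matrix. A \emph{ply} is a layer $\Om'\times J$, where $J$ is an interval, filled with a homogeneous material of the form
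\begin{equation}\label{material}
\ba\bXi:\bXi=\mu\big(2|\bXi|^2+c_0(\tr\bXi)^2\big)+\sum_{\al=1}^2K_\al\,(\bnu_\al\cdot\bXi\bnu_\al)^2 ,
\end{equation}
for symmetric matrices $\bXi$. Here $\mu>0$, $K_\al\geq0$ and $\bnu_\al\in\R^3$. The last term is the energy of extension of two families of fibres with directions $\bnu_1,\bnu_2$. A \emph{laminate} is a tensor field $\ba=\ba(x_3)$ obtained by dividing $\Om=\Om'\times(0,L)$ into finitely many plies. Each laminate is bounded and uniformly positive definite. Its energy is
\[
F_\ba(\bu)=\int_\Om\ba\be(\bu):\be(\bu)\,dx\quad\text{if }\bu\in H^1_0(\Om;\R^3),
\]
extended by $+\infty$ to the rest of $H$.

\subsection{Equilibrium equations}

The Green operator $G_\ba:H\to H$ maps $\bff$ to the solution of \eqref{intro1}. It is compact, self-adjoint and non-negative.

\begin{theorem}\label{thGreen}
Let $G$ be a compact, self-adjoint, non-negative operator on $H$. For every $\e>0$ there is a laminate $\ba$ such that
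\[
\|G_\ba\bff-G\bff\|\le\e\|\bff\|\qquad\text{for all }\bff\in H.
\]
\end{theorem}

Let $\mathcal Q$ be the set of lower semicontinuous quadratic functionals $F:H\to[0,+\infty]$, that is, of closed non-negative forms whose domain need not be dense. Recall that $F_p$ converges to $F$ in the sense of Mosco if two conditions hold. First, $\liminf F_p(\bu_p)\ge F(\bu)$ whenever $\bu_p\rightharpoonup\bu$ weakly in $H$. Second, every $\bu\in H$ is the strong limit of a sequence such that $F_p(\bu_p)\to F(\bu)$.

\begin{theorem}\label{thMosco}
A functional is the Mosco limit of a sequence of energies of laminates if and only if it belongs to $\mathcal Q$.
\end{theorem}

\begin{remark}
(i) The necessary conditions in these theorems hold for arbitrary symmetric elasticity tensors depending on $(x_1,x_2,x_3)$. Hence laminates have the same closure as the set of all clamped elastic bodies occupying $\Om$. The same is true of every class that contains them, such as the class of all anisotropic stratified media.

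(ii) In Theorem \ref{thGreen} one may take for $G$ the Green operator of any heterogeneous elastic body, or the power $(-\Delta)^{-s}$ of the Dirichlet Laplacian for any $s>0$. Taking $G$ of finite rank, one can prescribe approximately any finite number of lowest eigenfrequencies of a laminate and the corresponding modes, while all the other eigenfrequencies are as large as one wishes.
\end{remark}

\begin{remark}
The features of the setting are all needed, in the following sense. For scalar diffusion, the maximum principle forces every limit of Green operators to preserve positivity. If the layers are isotropic and $\Om'$ is a disc, every limit commutes with the rotations about the axis. If $\Om'$ is replaced by $\R^2$, every limit commutes with horizontal translations. Theorem \ref{thMosco} does not formally contain the result of \cite{CaSe}, which concerns isotropic phases and a free boundary. We do not know whether one family of fibres per ply is enough, and we give no estimate of the number of plies or of the contrast.
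\end{remark}

\subsection{Vibrations}

Given $\bb_0\in H$ and $\bff\in L^2(0,T;H)$, we consider
\begin{equation}\label{dyn}
\left\{\begin{aligned}
&\frac{\p^2\bu}{\p t^2}-\dv\big(\ba(x_3)\be(\bu)\big)=\bff\quad\text{in }\Om\times(0,T),\\
&\bu\in C([0,T];H^1_0(\Om;\R^3))\cap C^1([0,T];H),\\
&\bu(0)=0,\qquad\frac{\p\bu}{\p t}(0)=\bb_0 .
\end{aligned}\right.
\end{equation}
A \emph{response measure} is a weakly countably additive map $\Lambda$ from the Borel subsets of $[0,+\infty]$ to the non-negative self-adjoint operators on $H$, such that $\Lambda([0,+\infty])=I$. We associate with it the field
\begin{equation}\label{law}
\begin{gathered}
\bu_\Lambda(t)=S_\Lambda(t)\bb_0+\int_0^tS_\Lambda(t-s)\bff(s)\,ds,\\
S_\Lambda(t)=\int_{[0,+\infty]}\frac{\sin(t\sqrt\lambda)}{\sqrt\lambda}\,d\Lambda(\lambda),
\end{gathered}
\end{equation}
where the integrand is extended by continuity at $0$ and $+\infty$.

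\begin{theorem}\label{thDyn}
{\rm(i)} For every sequence of laminates there are a subsequence and a response measure $\Lambda$ such that the solutions $\bu_p$ of \eqref{dyn} satisfy
\begin{equation}\label{cvdyn}
\bu_p(t)\rightharpoonup\bu_\Lambda(t)\quad\text{weakly in }H,\quad\text{for all }t,\ \bb_0,\ \bff .
\end{equation}

{\rm(ii)} For every response measure $\Lambda$ there is a sequence of laminates such that \eqref{cvdyn} holds. If $\Lambda$ is projection-valued, the convergence is strong.
\end{theorem}

\begin{remark}
Measures that are not projection-valued describe memory effects and apparent dissipation. Let $B$ be the Dirichlet elasticity operator of an arbitrary heterogeneous body, let $\gamma>0$, and set
\[
d\Lambda(\lambda)=\frac{\gamma\sqrt\lambda}{\pi}\big((B-\lambda)^2+\gamma^2\lambda\big)^{-1}d\lambda .
\]
By the Stieltjes inversion formula, $\Lambda$ has total mass $I$, and the Laplace transform of $S_\Lambda$ is $(s^2+\gamma s+B)^{-1}$. The damped equation $\p_t^2\bu+\gamma\p_t\bu+B\bu=\bff$ is therefore a limit of conservative stratified problems.
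\end{remark}

\section{Thin films and other analysis tools}\label{sectools}

\subsection{Rescaled plies}

We first describe thin plies in a stretched vertical variable $y\in[0,1]$. Only the horizontal components of the displacement and of the traction enter this model. Set $Y=\Om'\times(0,1)$. A \emph{displacement path} is a smooth map $\bv:\R^2\times[0,1]\to\R^2$ with compact support in $\Om'\times[0,1]$. A \emph{traction path} is any smooth map $\bt:\R^2\times[0,1]\to\R^2$. There are two kinds of rescaled plies, each with an energy $E$ and a complementary energy $E^*$.

An \emph{inclined ply} is given by a basis $(\bs_1,\bs_2)$ of $\R^2$ and by $k_1,k_2>0$. Set $D_\al=\p_y+\bs_\al\cdot\nabla_{x'}$. A traction path is \emph{admissible} if $\bt=\theta_1\bs_1+\theta_2\bs_2$ with $D_\al\theta_\al=0$. We put
\begin{equation}\label{Einc}
E(\bv)=\sum_\al k_\al\int_Y|D_\al(\bs_\al\cdot\bv)|^2,\qquad E^*(\bt)=\sum_\al\frac1{k_\al}\int_Y\theta_\al^2 .
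\end{equation}

A \emph{horizontal ply} is given by $k,k'>0$. Every traction path is admissible, and
\begin{equation}\label{Ehor}
\begin{aligned}
E(\bv)&=\int_Y\Big(k|\p_y\bv|^2+k'\sum_\al|\p_\al v_\al|^2\Big),\\
E^*(\bt)&=\int_Y\Big(\frac1k|\bt|^2+\frac{D^2}{k'}|\p_y\bt|^2\Big).
\end{aligned}
\end{equation}

Fix two integers $N,M\ge1$. A \emph{state} is a family
\[
X=(\bv^i;\bt^j)=(\bv^1,\dots,\bv^N;\bt^1,\dots,\bt^M)\in\D^N\times\E^M .
\]
Its \emph{work matrix} is $\bW(X)=(\la\bv^i,\bt^j\ra)_{i,j}$. We write $X_p\to X$ if each field of $X_p$ converges to the corresponding field of $X$ in $H'$.

A \emph{film} from $X$ to $\tilde X$ is a finite sequence of rescaled plies, each carrying $N$ displacement paths and $M$ admissible traction paths. The values at $y=1$ in each ply must equal the values at $y=0$ in the next one. The first values are $X$ and the last ones are $\tilde X$. The \emph{cost} of the film is the sum of $\sum_iE(\bv^i)+\sum_jE^*(\bt^j)$ over its plies. We denote by $d(X,\tilde X)$ the infimum of the costs, and we write $X\sim\tilde X$ if $d(X,\tilde X)=0$.

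\begin{lemma}\label{lemclosed}
The relation $\sim$ is an equivalence relation. It is closed: if $X_p\sim\tilde X_p$, $X_p\to X$ and $\tilde X_p\to\tilde X$, where $X$ and $\tilde X$ are states, then $X\sim\tilde X$.
\end{lemma}

\begin{proof}
Concatenating films gives the triangle inequality for $d$. Reversing a film, by changing $y$ into $1-y$ and $(\bs_\al,\theta_\al)$ into $(-\bs_\al,-\theta_\al)$, shows that $d$ is symmetric. It remains to prove that $X_p=(\bv^i_p;\bt^j_p)\to X=(\bv^i;\bt^j)$ implies $d(X,X_p)\to0$. This also gives $d(X,X)=0$.

We use two horizontal plies, with paths affine in $y$. The first goes from $X$ to $(\bv^i;\bt_p^j)$. Letting $k\to\infty$, we bound the distance between these states by
\[
k'\sum_i\|\nabla\bv^i\|^2+\frac{D^2}{k'}\sum_j\|\bt_p^j-\bt^j\|^2\qquad\text{for every }k'>0 .
\]
The second goes from $(\bv^i;\bt^j_p)$ to $X_p$. Letting $k'\to0$, we bound the distance by
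\[
k\sum_i\|\bv_p^i-\bv^i\|^2+\frac1k\sum_j\|\bt^j_p\|^2\qquad\text{for every }k>0 .
\]
The infima of both bounds tend to $0$ as $p\to\infty$.
\end{proof}

\subsection{Realization of the rescaled plies}

Given a rescaled ply and $h>0$, its \emph{realization} is a ply $\Om'\times(z,z+h)$ made of the material \eqref{material} with
\begin{equation}\label{real}
\begin{aligned}
&\mu=h^{3/2},&&\bnu_\al=(\bs_\al,h),&&K_\al=k_\al/h&&\text{(inclined ply)},\\
&\mu=kh,&&\bnu_\al=\be_\al,&&K_\al=k'/h&&\text{(horizontal ply)}.
\end{aligned}
\end{equation}
We regard the fields on this ply as functions of $(x',y)$, where $x_3=z+hy$. We denote by $E_h(\bu)$ the integral of $\ba\be(\bu):\be(\bu)$ over the ply.

\begin{lemma}\label{lemreal}
{\rm(i)} Let $\bv$ and $\br_h$ be displacement paths, with $\br_h\to0$ in $C^1$. Let $w$ be a smooth function with compact support in $\Om'\times[0,1]$, independent of $y$ if the ply is horizontal. Then $E_h(\bv+\br_h,w)\to E(\bv)$ as $h\to0$.

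{\rm(ii)} Let $\bt$ be an admissible traction path. For every smooth $\bu$ with compact support in $\Om'\times[0,1]$,
\begin{equation}\label{dualply}
\Big|\big[\la\bt,\bu'\ra\big]_{y=0}^{y=1}\Big|\le E^*(\bt)^{1/2}E_h(\bu)^{1/2}+Ch\sup_y\|u_3(\cdot,y)\| ,
\end{equation}
where $C$ depends only on $\Om'$, the rescaled ply and the $C^1$ norm of $\bt$ on $\overline Y$.
\end{lemma}

\begin{proof}
In an inclined ply, $\bnu_\al\cdot\nabla=D_\al$. The energy of the fibres is therefore
\[
\sum_\al k_\al\int_Y|D_\al(\bs_\al\cdot\bu'+hu_3)|^2 .
\]
For the field in (i), the strain is $O(h^{-1})$, so the energy of the matrix is $O(h^{1/2})$. This proves (i). Since $D_\al\theta_\al=0$, we have
\[
\sum_\al\int_Y\theta_\al D_\al(\bs_\al\cdot\bu'+hu_3)=\big[\la\bt,\bu'\ra+h\la\theta_1+\theta_2,u_3\ra\big]_{y=0}^{y=1},
\]
and (ii) follows from the Cauchy--Schwarz inequality.

In a horizontal ply, keeping only the fibres and the components $e_{13}(\bu)$, $e_{23}(\bu)$ in the matrix, we get
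\[
E_h(\bu)\ge\int_Y\Big(k|\p_y\bu'+h\nabla_{x'}u_3|^2+k'\sum_\al|\p_\al u_\al|^2\Big).
\]
For the field in (i), $e_{33}$ vanishes and the horizontal strains are bounded, so the omitted terms are $O(h^2)$. This proves (i). Assertion (ii) follows from the identity
\[
\big[\la\bt,\bu'\ra\big]_{y=0}^{y=1}=\int_Y\bt\cdot(\p_y\bu'+h\nabla_{x'}u_3)+\int_Y\p_y\bt\cdot\bu'+h\int_Yu_3\dv_{x'}\bt
\]
and from Poincar\'e's inequality $\|u_\al\|\le D\|\p_\al u_\al\|$ on each cross-section.
\end{proof}

\subsection{Three classical results}\label{secclass}

\emph{Korn's inequalities} \cite[Chapter I]{OSY}. On $H^1_0(\Om;\R^3)$ one has $\|\nabla\bu\|^2\le2\|\be(\bu)\|^2$. On a rectangular box, $\|\bu\|_{H^1}\le C\|\be(\bu)\|_{L^2}$ for the fields that vanish on one face.

\emph{Mosco convergence and resolvents} \cite[Theorem 2.4.1]{Mo}, \cite[Chapters 11--13]{DM}. The set $\mathcal Q$ is closed under Mosco convergence. For $F\in\mathcal Q$, let $R_F\bff$ be the minimizer of $F(\bu)+\|\bu\|^2-2\la\bff,\bu\ra$. The operator $R_F$ is self-adjoint and $0\le R_F\le I$. The functionals $F_p$ converge to $F$ in the sense of Mosco if and only if $R_{F_p}\to R_F$ strongly. (The resolvents at other parameters are continuous functions of $R_F$, so one parameter suffices.)

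\emph{Naimark's theorem} \cite[Chapter 4]{Pa}. For every response measure $\Lambda$ there are a separable Hilbert space $\tilde H\supset H$ and a projection-valued measure $\tilde\Lambda$ on $[0,+\infty]$, acting on $\tilde H$, such that $\la\Lambda(\cdot)\bu,\bw\ra=\la\tilde\Lambda(\cdot)\bu,\bw\ra$ for all $\bu,\bw\in H$. (To obtain this real version, complexify $H$ and regard the dilation space as a real space.)

\section{Transmission properties of thin films}\label{secfilm}

This section is devoted to the following result.

\begin{proposition}\label{propfilm}
If $\bW(X)=\bW(\tilde X)$, then $X\sim\tilde X$.
\end{proposition}

Let $T$ be a $2\times2$ matrix whose entries, and those of its inverse, are polynomials in translations and partial derivatives. We set
\[
T\cdot X=\big(T\bv^i;(T^*)^{-1}\bt^j\big).
\]
If the $T\bv^i$ have compact support in $\Om'$, this is a state with the same work matrix as $X$. We shall use the triangular matrices
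\[
\Lo(P)\bv=(v_1,\,v_2+Pv_1),\qquad\Up(Q)\bv=(v_1+Qv_2,\,v_2).
\]
They act on the tractions by $\bt\mapsto(t_1-P^*t_2,\,t_2)$ and $\bt\mapsto(t_1,\,t_2-Q^*t_1)$, respectively.

\begin{lemma}\label{lemgauge}
Let $X=(\bv^i;\bt^j)$ be a state.

{\rm(i)} For all $P\in\p_1\R[\p]$ and $Q\in\p_2\R[\p]$, we have $X\sim\Lo(P)\cdot X$ and $X\sim\Up(Q)\cdot X$.

{\rm(ii)} Fix $\al$ and assume that $t^j_\al=0$ on $\R^2$ for all $j$. Then $X\sim(\bv^i+\phi^i\be_\al;\bt^j)$ for all $\phi^1,\dots,\phi^N\in C_c^\infty(\Om')$.
\end{lemma}

\begin{proof}
\emph{Shifts.} Given a basis $(\bn_1,\bn_2)$ of $\R^2$ and reals $a_1,a_2$, define the \emph{shift} $T$ by
\[
\bn_\al\cdot T\bv=\tau_{a_\al\bn_\al}(\bn_\al\cdot\bv).
\]
Then $(T^*)^{-1}\sum_\al\theta_\al\bn_\al=\sum_\al(\tau_{a_\al\bn_\al}\theta_\al)\bn_\al$. We claim that $X\sim T\cdot X$ if both $|a_\al\bn_\al|$ are smaller than the distance from the supports of the $\bv^i$ to $\p\Om'$.

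Suppose first that $a_1a_2\ne0$. Take an inclined ply with $\bs_\al=a_\al\bn_\al$ and the paths $T_y\cdot X$, where $T_y$ is the shift with parameters $ya_1,ya_2$. The traction paths are admissible and $E(\bv^i)=0$. The cost tends to $0$ as $k_1,k_2\to\infty$. The case $a_1a_2=0$ follows by Lemma \ref{lemclosed}.

\emph{Proof of }(i). The canonical basis gives the shifts $\Delta(a_1,a_2)=\mathrm{diag}(\tau_{a_1\be_1},\tau_{a_2\be_2})$. For $\beta\in\R$, the basis $(\be_1,\be_2+\beta\be_1)$ and the parameters $(a,0)$ give the shift
\[
T\bv=\big(\tau_{a\be_1}v_1,\ v_2+\beta(1-\tau_{a\be_1})v_1\big).
\]
Hence, for $\bs=(s_1,s_2)$,
\begin{equation}\label{comm}
\Delta(-s_1,s_2)\,\Delta(-a,0)\,T\,\Delta(s_1,-s_2)=\Lo\big(\beta(1-\tau_{a\be_1})\tau_\bs\big).
\end{equation}
Let $P_a$ be obtained from $P\in\p_1\R[\p]$ by replacing each $\p_\al$ by $a^{-1}(1-\tau_{a\be_\al})$. It is a finite sum of terms $\beta(1-\tau_{a\be_1})\tau_\bs$ with $|\bs|\le|a|\deg P$. So $\Lo(P_a)$ is a product of matrices of the form \eqref{comm}.

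Each of these matrices leaves $v_1$ unchanged, and modifies $v_2$ only within a distance $|a|+|\bs|$ of $\supp v_1$. When the shifts are applied one after the other, all the supports therefore stay within a distance $C|a|$ of the initial ones. Thus $X\sim\Lo(P_a)\cdot X$ for small $a\neq0$. All the fields are smooth, so $\Lo(P_a)\cdot X\to\Lo(P)\cdot X$ as $a\to0$, and Lemma \ref{lemclosed} applies. The assertion on $\Up(Q)$ follows by exchanging the two coordinates.

\emph{Proof of }(ii). Let $\al=2$, say. For small $a>0$, take an inclined ply with $\bs_1=a\be_1$, $\bs_2=a\be_2$, and the paths
\[
\big(\tau_{ya\be_1}v^i_1,\ v^i_2+y\phi^i\big),\qquad\big(\tau_{ya\be_1}t_1^j,\ 0\big).
\]
The cost is at most $C(k_2+1/k_1)$, with $C$ independent of $k_1,k_2$. So the two ends are equivalent. We let $a\to0$ and apply Lemma \ref{lemclosed}.
\end{proof}

We shall need the following interpolation property. Let $S$ be a set of frequencies and $c$ a Hermitian function on $S$. Then, for each $\al$,
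\begin{equation}\label{interp}
\text{there is }P\in\p_\al\R[\p]\text{ such that }P^*(i\xi)=c(\xi)\text{ for all }\xi\in S.
\end{equation}
Indeed, $c(\xi)/(i\xi_\al)$ is Hermitian. If a complex polynomial takes these values at the points $i\xi$, so does the polynomial formed with the real parts of its coefficients.

A \emph{polarized space} is a subspace of $\E$ of the form
\begin{equation}\label{polar}
V=\Big\{\sum_{\xi\in S}c(\xi)\,\bb(\xi)\,e^{i\xi\cdot x'}:\ c\text{ Hermitian}\Big\},
\end{equation}
where $S$ is a set of frequencies and $\bb:S\to\C^2$ is a Hermitian function whose two components never vanish. We denote by $V^\perp$ its orthogonal complement in $H'$.

\begin{lemma}\label{lempolar}
Let $V$ be a polarized space, and let $X=(\bv^i;\bt^j)$ be a state with all $\bt^j\in V$. Then $X\sim(\bv^i+\bw^i;\bt^j)$ for all $\bw^1,\dots,\bw^N\in\D\cap V^\perp$.
\end{lemma}

\begin{proof}
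By \eqref{interp}, there is $P\in\p_1\R[\p]$ such that $t_1+P^*t_2=0$ for all $\bt\in V$. The tractions of $\Lo(-P)\cdot X$ have a zero first component. We apply $\Lo(-P)$, then Lemma \ref{lemgauge}(ii), then $\Lo(P)$. This shows that, up to equivalence and without changing the tractions, we can add to each displacement an arbitrary field $(\phi,P\phi)$ with $\phi\in C_c^\infty(\Om')$.

In the same way we can add $(Q\phi,\phi)$, for any $Q\in\p_2\R[\p]$ such that $t_2+Q^*t_1=0$ on $V$. Such a $Q$ exists by \eqref{interp}. Let $\mathcal W\subset\D$ be the space spanned by all these fields. By Lemma \ref{lemclosed}, it suffices to prove that $V^\perp$ is contained in the closure of $\mathcal W$, that is, that $\mathcal W^\perp\subset V$.

Let $\bg\in\mathcal W^\perp$. In the sense of distributions in $\Om'$,
\begin{equation}\label{orth}
g_1+P^*g_2=0,\qquad g_2+Q^*g_1=0 .
\end{equation}
Let $R\in\R[\p]$ vanish on $iS$. Then $Q+\p_2R^*$ is also an allowed choice of $Q$. Subtracting the two corresponding equations gives $R\p_2g_1=0$. Since $Q^*$ is a multiple of $\p_2$, we infer that $Rg_2=-RQ^*g_1=0$.

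The set $iS$ is invariant under conjugation. Hence $g_2$ is annihilated by every complex polynomial that vanishes on $iS$. For $\xi\in S$, choose a polynomial $R_\xi$ equal to $1$ at $i\xi$ and to $0$ at the other points of $iS$. Then
\[
g_2=\sum_{\xi\in S}R_\xi g_2,\qquad(\p_\al-i\xi_\al)R_\xi g_2=0 .
\]
As $\Om'$ is connected, $R_\xi g_2$ is a constant multiple of $e^{i\xi\cdot x'}$. Since $g_2$ is real and $b_2$ does not vanish, $g_2$ is the second component of some $\bt\in V$. By \eqref{orth}, $g_1=-P^*t_2=t_1$. Thus $\bg\in V$.
\end{proof}

The next lemma removes the assumption on the tractions. This is where the lateral boundary breaks the invariance under translations.

\begin{lemma}\label{lemrelease}
Two states with the same tractions and the same work matrix are equivalent.
\end{lemma}

\begin{proof}
We change the displacements one at a time. It is thus enough to show that, up to equivalence, one of them can be increased by a field $\bw\in\D$ orthogonal to all the $\bt^j$. By Lemma \ref{lemapprox} in the appendix, there are polarized spaces $V_p$, fields $\bw_p\in\D\cap V_p^\perp$ and fields $\bt_p^j\in V_p$ such that $\bw_p\to\bw$ and $\bt^j_p\to\bt^j$ in $H'$. By Lemma \ref{lempolar}, we can add $\bw_p$ to the chosen displacement in the state $(\bv^i;\bt_p^j)$. We conclude by Lemma \ref{lemclosed}.
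\end{proof}

\begin{proof}[Proof of Proposition \ref{propfilm}]
Write $X=(\bv^i;\bt^j)$ and $\tilde X=(\tilde\bv^i;\tilde\bt^j)$. We may assume that the $\tilde\bt^j$ are linearly independent in $H'$. Otherwise, we add to them $\delta\bg^j$, where the $\bg^j\in\D$ are orthonormal and orthogonal to all the fields of $\tilde X$. This does not change the work matrix, and we let $\delta\to0$ at the end.

Choose pairwise disjoint non-empty open sets $O_1,\dots,O_M$ in the quadrant $\{\xi_1>0,\ \xi_2>0\}$. The real trigonometric sums with frequencies in $O_j\cup-O_j$ are dense in $H'$. Indeed, the Fourier transform of a field orthogonal to them is entire and vanishes on $O_j$. We can therefore approximate $\bt^j$ and $\tilde\bt^j$ in $H'$ by sums
\[
\bt_p^j=\sum_{\xi\in S^j_p}\bc_p(\xi)e^{i\xi\cdot x'},\qquad\tilde\bt_p^j=\sum_{\xi\in S^j_p}\tilde\bc_p(\xi)e^{i\xi\cdot x'},
\]
over the same set of frequencies $S_p^j\subset O_j\cup-O_j$. After a small perturbation, no component of the Hermitian functions $\bc_p,\tilde\bc_p$ vanishes.

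The sets $S_p^1,\dots,S_p^M$ are disjoint. By \eqref{interp} there are $P\in\p_1\R[\p]$ and $Q\in\p_2\R[\p]$ such that, on their union,
\[
P^*(i\xi)=\frac{c_{p,1}-\tilde c_{p,1}}{c_{p,2}}(\xi),\qquad Q^*(i\xi)=\frac{c_{p,2}-\tilde c_{p,2}}{\tilde c_{p,1}}(\xi).
\]
The matrix $T=\Up(Q)\Lo(P)$ satisfies $(T^*)^{-1}\bt_p^j=\tilde\bt^j_p$ for all $j$. By Lemma \ref{lemgauge}(i),
\begin{equation}\label{chain}
(\bv^i;\bt^j_p)\sim(T\bv^i;\tilde\bt_p^j).
\end{equation}
These two states have the same work matrix $\bW_p$, and $\bW_p\to\bW(X)=\bW(\tilde X)$.

Fix $\bpsi^1,\dots,\bpsi^M\in\D$ such that the matrix $(\la\bpsi^k,\tilde\bt^j\ra)_{k,j}$ is the identity. For large $p$, the matrix $(\la\bpsi^k,\tilde\bt_p^j\ra)_{k,j}$ is close to the identity. Adding small combinations of the $\bpsi^k$ to the $\tilde\bv^i$, we obtain fields $\tilde\bv^i_p\to\tilde\bv^i$ such that $(\tilde\bv_p^i;\tilde\bt_p^j)$ has work matrix $\bW_p$. By \eqref{chain} and Lemma \ref{lemrelease}, $(\bv^i;\bt_p^j)\sim(\tilde\bv^i_p;\tilde\bt^j_p)$. Lemma \ref{lemclosed} gives $X\sim\tilde X$.
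\end{proof}

\section{Proof of Theorems \ref{thGreen}, \ref{thMosco} and \ref{thDyn}}\label{secproof}

\subsection{Proof of Theorem \ref{thGreen}}

By the spectral theorem and density, we may assume that
\[
G\bff=\sum_{i=1}^N\la\bff,\bPhi^i\ra\bPhi^i,\qquad\bPhi^i\in C_c^\infty(\Om;\R^3).
\]
For a family $\bU=(\bU^i)\in H^N$ and a laminate $\ba$, set
\begin{align*}
|\bff|_\bU&=\Big(\sum_i\la\bff,\bU^i\ra^2\Big)^{1/2},\\
|\bff|_\ba&=\la G_\ba\bff,\bff\ra^{1/2}=\sup\{\la\bff,\bu\ra:\ F_\ba(\bu)\le1\}.
\end{align*}
The supremum may be restricted to $\bu\in C^\infty_c(\Om;\R^3)$. Fix $\e\in(0,1)$. Since $G_\ba-G$ is self-adjoint and $|\bff|_{\bPhi}^2=\la G\bff,\bff\ra$, it suffices to find a laminate such that
\begin{equation}\label{goal}
\big||\bff|_\ba-|\bff|_{\bPhi}\big|\le C\sqrt\e\qquad\text{for }\|\bff\|\le1,
\end{equation}
where $C$ depends only on $G$.

The laminate will consist of $n$ thick plies separated by films. In the thick plies, the material is \eqref{material} with
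\begin{equation}\label{thick}
\mu=\eta,\qquad\bnu_1=\be_1+\be_3,\qquad\bnu_2=\be_3,\qquad K_1=K_2=K .
\end{equation}
We shall choose successively $\eta$, $n$, a finite-dimensional space of loads, $K$, the films, and the thickness $h$ of their plies.

\smallskip
\noindent\textbf{Step 1. Displacements in the thick plies.}
For $\phi\in C_c^\infty(\Om')$, set $\bar\phi(x_2)=\int\phi\,dx_1$. Fix $\chi^1,\dots,\chi^N\in C_c^\infty(\Om')$ such that the $\bar\chi^i$ are linearly independent. Given $n$, put $\ell=L/n$, $z_m=m\ell$ and $\Om_m=\Om'\times(z_{m-1},z_m)$. In $\Om_m$ we write $\zeta=x_3-z_{m-1}$ and
\[
\bphi^i=\bPhi^i(\cdot,z_{m-1})+\delta\chi^i\be_1 .
\]
We choose $\delta\in(0,\ell)$ so that, for each $m$, the functions $\bar\varphi_1^{\,1},\dots,\bar\varphi_1^{\,N}$ are linearly independent. This is possible because their Gram determinant is a polynomial in $\delta$ with a non-zero leading coefficient. Define $\bU^i$ in $\Om_m$ by
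\begin{align*}
U^i_1&=(\varphi^i_1+\varphi^i_3)(x'-\zeta\be_1)-\varphi^i_3(x'),\\
U_2^i&=\varphi_2^i(x')-\zeta\,\p_2\varphi_3^i(x'),\qquad U_3^i=\varphi_3^i(x').
\end{align*}
For large $n$, these fields vanish near the lateral boundary. In each $\Om_m$ they satisfy
\begin{equation}\label{mech}
\bnu_1\cdot\be(\bU^i)\bnu_1=\bnu_2\cdot\be(\bU^i)\bnu_2=e_{23}(\bU^i)=0 .
\end{equation}
Moreover, there is a constant $C_1$ independent of $n$ such that
\[
\sum_{i,m}\int_{\Om_m}|\nabla\bU^i|^2\le C_1,\qquad\sum_i\|\bU^i-\bPhi^i\|^2\le C_1\ell^2 .
\]
We fix $\eta>0$, and then $n$, such that
\begin{equation}\label{choice}
(2+3c_0)\eta C_1\le\e,\qquad C_1\ell^2\le\e^2,\qquad\ell^2\le\e\eta .
\end{equation}
In particular, $\big||\bff|_\bU-|\bff|_{\bPhi}\big|\le\e\|\bff\|$.

\smallskip
\noindent\textbf{Step 2. A finite family of loads.}
There is a constant $C_0$, depending only on $\Om'$, $\ell$ and $\eta$, with the following property. If $J\subset(0,L)$ is an interval with $\ell/2\le|J|\le\ell$, and $\bu\in C_c^\infty(\Om;\R^3)$ satisfies $2\eta\int_{\Om'\times J}|\be(\bu)|^2\le1$, then
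\begin{equation}\label{korn}
\|\bu\|_{H^1(\Om'\times J)}+\sup_{x_3\in J}\|\bu(\cdot,x_3)\|\le C_0 .
\end{equation}
To see this, extend $\bu$ by zero to a square containing $\overline{\Om'}$, and apply Korn's inequality on two boxes of height $\ell/2$ that cover $J$.

Choose $\rho\in(0,\ell/2)$ with $2n\rho C_0^2\le\e^2$. Let $\Om^\rho$ be the set of points of $\Om$ such that $|x_3-z_m|>\rho$ for all $m$. By Rellich's theorem, applied after the same extension, the set
\[
\mathcal K=\big\{\mathbf 1_{\Om^\rho}\bu:\ \bu\in C_c^\infty(\Om;\R^3),\ \|\bu\|_{H^1(\Om^\rho)}\le nC_0\big\}
\]
is relatively compact in $H$. Hence there is a finite-dimensional space $Z\subset C_c^\infty(\Om;\R^3)$ whose orthogonal projection $\Pi$ satisfies
\begin{equation}\label{proj}
\sup_{\bu\in\mathcal K}\|\bu-\Pi\bu\|\le\e,\qquad\sum_i\|\bU^i-\Pi\bU^i\|^2\le\e^2 .
\end{equation}
Let $\bff^1,\dots,\bff^M$ be an orthonormal basis of $Z$. For $0\le m\le n$, define the matrix $\bW_m$ by
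\[
W_m^{ij}=-\int_{\Om'\times(0,z_m)}\bff^j\cdot\bU^i\,dx .
\]

\smallskip
\noindent\textbf{Step 3. Stresses in the thick plies.}
Fix $m$ and $j$, and write $\bff=\bff^j$, extended by zero and regarded as a function of $(x',\zeta)$. On $\R^2\times[z_{m-1},z_m]$ we look for a smooth stress
\[
\bsig=\theta_1\bnu_1\otimes\bnu_1+\theta_2\bnu_2\otimes\bnu_2+\theta_3(\be_2\otimes\be_3+\be_3\otimes\be_2).
\]
We have $\bsig\be_3=(\theta_1,\theta_3,\sigma_{33})$ with $\sigma_{33}=\theta_1+\theta_2$. The equation $-\dv\bsig=\bff$ reads
\[
(\p_1+\p_3)\theta_1=-f_1,\qquad\p_3\theta_3=-f_2,\qquad\p_3\sigma_{33}=-f_3-\p_1\theta_1-\p_2\theta_3 .
\]
For any $g\in C^\infty(\R^2)$, it is solved by
\begin{align*}
\theta_1&=g(x'-\zeta\be_1)-\int_0^\zeta f_1(x'-(\zeta-s)\be_1,s)\,ds,\qquad\theta_3=-\int_0^\zeta f_2(x',s)\,ds,\\
\sigma_{33}&=-\int_0^\zeta(f_3+\p_1\theta_1+\p_2\theta_3)(x',s)\,ds .
\end{align*}
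The component $\sigma_{33}$ vanishes at $\zeta=0$. It vanishes at $\zeta=\ell$ if and only if $g-\tau_{\ell\be_1}g=\psi$, for a function $\psi\in C_c^\infty(\R^2)$ determined by $\bff$. We take
\[
g=\sum_{q\ge0}\tau_{q\ell\be_1}\psi+g_0(x_2),
\]
where the sum is locally finite and $g_0$ is any smooth function. At $\zeta=0$ we have $\la\bsig\be_3,\bU^i\ra=\int g\varphi_1^i\,dx'$. The functions $\bar\varphi_1^{\,i}$ are independent, so we can choose $g_0$ to make this equal to $W_{m-1}^{ij}$ for all $i$. By \eqref{mech}, $\bsig:\be(\bU^i)=0$. Green's formula in $\Om_m$ then shows that $\la\bsig\be_3,\bU^i\ra=W^{ij}_m$ at $\zeta=\ell$.

We denote these fields by $\bsig^j,\theta_1^j,\theta_2^j,\theta_3^j$, and fix $K$ so large that
\begin{equation}\label{chooseK}
\frac1K\sum_j\big(\|\theta_1^j\|^2+\|\theta_2^j\|^2\big)\le\e .
\end{equation}

\smallskip
\noindent\textbf{Step 4. The laminate.}
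Let $X_m^-$ and $X_m^+$ be the states formed by the horizontal parts of the $\bU^i$ and of the $\bsig^j\be_3$ just below and just above the plane $x_3=z_m$. At the two ends we set
\[
X_0^-=(0;0),\qquad X_n^+=\Big(\bpsi^i;\ \sum_kW_n^{kj}\bpsi^k\Big),
\]
where $\bpsi^1,\dots,\bpsi^N\in\D$ are orthonormal. By Step 3, $\bW(X_m^-)=\bW(X_m^+)=\bW_m$ for $0\le m\le n$. Proposition \ref{propfilm} gives films from $X_m^-$ to $X_m^+$ whose total cost is less than $\e$. We may assume that each of them contains an inclined ply, since a small shift followed by its inverse can be inserted at an arbitrarily small cost.

On top of the last film we add a \emph{terminal ply}. It is a horizontal ply with $k=1$ and $k'$ small. Its displacement paths are $\bv^i=(1-y)\bpsi^i$, and its traction paths $\bt^j$ are independent of $y$. We choose $k'$ so that, in this ply,
\begin{equation}\label{terminal}
E\Big(\sum_ic_i\bv^i\Big)\le(1+\e)|c|^2,\qquad E^*\Big(\sum_j\beta_j\bt^j\Big)=\Big|\sum_j\beta_j\bff^j\Big|_\bU^2
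\end{equation}
for all $c\in\R^N$ and $\beta\in\R^M$. The equality holds because $W_n^{ij}=-\la\bff^j,\bU^i\ra$.

For small $h>0$, we realize all these rescaled plies with thickness $h$, according to \eqref{real}. We call them the thin plies. The film number $0$ is placed just above $x_3=0$. For $m\ge1$, the film number $m$ is placed just below $x_3=z_m$, the terminal ply being counted in the last film. The rest of $\Om$ consists of $n$ thick plies, one in each $\Om_m$, which we fill with the material \eqref{thick}. This defines a laminate $\ba_h$. From now on, the constants $C$ and the symbols $O(\cdot)$ may depend on all the previous choices, but not on $h$.

\smallskip
\noindent\textbf{Step 5. Lower bound.}
We define test fields $\bu_h^i$, equal to $\bU^i$ in the thick plies. The faces of the film number $m$ lie within $O(h)$ of $z_m$. On these faces, the horizontal part of $\bU^i$ thus differs from the corresponding field of $X_m^\pm$ by $O(h)$ in $C^1$.

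In each film, we take for the horizontal part of $\bu_h^i$ the path $\bv^i$, plus a correction that is affine in $x_3$ and removes this mismatch. In the variables $(x',y)$, the correction is $O(h)$ in $C^1$. The vertical component has to pass from the value of $U_3^i$ below the film to its value above, these values being zero at $x_3=0$ and $x_3=L$. They do not depend on $h$, because $\p_3U^i_3=0$ in each $\Om_m$. We interpolate between them affinely across one inclined ply, and keep the vertical component independent of $x_3$ in the other plies.

Then $\bu_h^i\in H^1_0(\Om;\R^3)$ and $\bu^i_h\to\bU^i$ in $H$. For $c\in\R^N$, the energy of $\sum c_i\bu^i_h$ in the thick plies is at most $\e|c|^2$, by \eqref{mech} and \eqref{choice}. Its energy in the thin plies has a limit, by Lemma \ref{lemreal}(i). By the Cauchy--Schwarz inequality and \eqref{terminal}, this limit is at most $\e|c|^2+(1+\e)|c|^2$. Since $c$ ranges over a finite-dimensional space, for small $h$ we have
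\[
F_{\ba_h}\Big(\sum_ic_i\bu_h^i\Big)\le(1+4\e)|c|^2\qquad\text{for all }c\in\R^N .
\]
It follows that, for small $h$ and all $\|\bff\|\le1$,
\begin{equation}\label{lower}
|\bff|_{\ba_h}\ge(1+4\e)^{-1/2}\big(|\bff|_\bU-\e\big).
\end{equation}

\smallskip
\noindent\textbf{Step 6. Upper bound.}
Let $\bu\in C_c^\infty(\Om;\R^3)$ satisfy $F_{\ba_h}(\bu)\le1$, with $h$ small. The estimate \eqref{korn} holds in each thick ply. Since $\mu\ge h^{3/2}$ in all the plies, Korn's inequality in $H^1_0$ gives $\|\p_3\bu\|^2\le h^{-3/2}$. Each thin ply lies within $O(h)$ of a thick one. Therefore
\begin{equation}\label{infilm}
\|\bu(\cdot,x_3)\|\le C_0+Ch^{1/2}h^{-3/4}\le Ch^{-1/4}\qquad\text{in the thin plies.}
\end{equation}
The $L^2$ norm of $\bu$ over the thin plies is thus $O(h^{1/4})$. Its $L^2$ norm over the part of the thick plies outside $\Om^\rho$ is at most $\e$, by \eqref{korn} and the choice of $\rho$. Finally, $\mathbf 1_{\Om^\rho}\bu\in\mathcal K$. By \eqref{proj}, for small $h$,
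\begin{equation}\label{comp}
\|\bu-\Pi\bu\|\le3\e .
\end{equation}

Now let $\bff=\sum_j\beta_j\bff^j\in Z$, with $|\beta|\le1$. We form the same linear combination of the stresses and of the traction paths, and denote the results by $\bsig$, $\theta_1,\theta_2,\theta_3$ and $\bt$. On each face of a thick ply, $\bsig\be_3=(\bt,0)+O(h)$ uniformly in $\Om'$, where $\bt$ is the traction of the adjacent thin ply. We apply Green's formula in the thick plies. The traction paths match between consecutive thin plies, and $\bu$ vanishes at $x_3=0$ and $x_3=L$. Hence
\begin{equation}\label{green}
\la\bff,\bu\ra=\sum_{\text{thick plies}}\int\bsig:\be(\bu)\,dx+\sum_{\text{thin plies}}\big[\la\bt,\bu'\ra\big]_{y=0}^{y=1}+O(h^{1/4}).
\end{equation}
In a thick ply, the Cauchy--Schwarz inequality gives
\begin{align*}
\bsig:\be(\bu)&=\sum_\al\theta_\al\,\bnu_\al\cdot\be(\bu)\bnu_\al+2\theta_3e_{23}(\bu)\\
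&\le\Big(\frac{\theta_1^2+\theta_2^2}K+\frac{\theta_3^2}\eta\Big)^{1/2}\big(\ba_h\be(\bu):\be(\bu)\big)^{1/2}.
\end{align*}
In a thin ply we use \eqref{dualply}, whose last term is $O(h^{3/4})$ by \eqref{infilm}. Summing over all plies and using $F_{\ba_h}(\bu)\le1$, we obtain
\[
\la\bff,\bu\ra\le\Big(\frac{\|\theta_1\|^2+\|\theta_2\|^2}K+\frac{\|\theta_3\|^2}\eta+\sum_{\text{thin plies}}E^*(\bt)\Big)^{1/2}+Ch^{1/4}.
\]
The first term in the parentheses is at most $\e$, by \eqref{chooseK}. So is the second, by \eqref{choice}, since the formula for $\theta_3$ gives $\|\theta_3\|\le\ell\|\bff\|$. The third is at most $\e+|\bff|^2_\bU$, by the bound on the cost and \eqref{terminal}. Consequently,
\[
\la\bff,\bu\ra\le|\bff|_\bU+\sqrt{3\e}+Ch^{1/4}\qquad\text{for }\bff\in Z,\ \|\bff\|\le1,
\]
where $C$ does not depend on $\bff$ or $\bu$.

For a general $\bff\in H$ with $\|\bff\|\le1$, we write $\la\bff,\bu\ra=\la\Pi\bff,\bu\ra+\la\bff,\bu-\Pi\bu\ra$. By \eqref{proj}, $|\Pi\bff|_\bU\le|\bff|_\bU+\e$. Using \eqref{comp} and taking the supremum over $\bu$, we get, for small $h$,
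\begin{equation}\label{upper}
|\bff|_{\ba_h}\le|\bff|_\bU+\sqrt{3\e}+5\e .
\end{equation}
The estimates \eqref{lower} and \eqref{upper}, together with Step 1, yield \eqref{goal}. Theorem \ref{thGreen} is proved.\qed

\subsection{Proof of Theorem \ref{thMosco}}

Set $R_\ba=R_{F_\ba}=G_\ba(I+G_\ba)^{-1}$. We claim that
\begin{equation}\label{strong}
\text{every self-adjoint $R$ with $0\le R\le I$ is a strong limit of operators $R_{\ba_p}$.}
\end{equation}
Fix an orthonormal basis of $H$, and let $\Pi_p$ be the projection onto the span $H_p$ of its first $p$ vectors. The operators $R_p=(1-1/p)\Pi_pR\Pi_p$ converge strongly to $R$. The operator $G_p=R_p(I-R_p)^{-1}$ is non-negative and of finite rank. The map $G\mapsto G(I+G)^{-1}$ is norm continuous on the non-negative operators, and sends $G_p$ to $R_p$. By Theorem \ref{thGreen}, there is thus a laminate such that $\|R_{\ba_p}-R_p\|\le1/p$. This proves \eqref{strong}.

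Applying \eqref{strong} to $R=R_F$, we obtain the theorem from the results recalled in Section \ref{secclass}.\qed

\subsection{Proof of Theorem \ref{thDyn}}

Let $\Lambda_\ba$ be the spectral measure of $G_\ba^{-1}$. The solution of \eqref{dyn} is $\bu_{\Lambda_\ba}$. For $\phi\in C([0,+\infty])$, we write $\Lambda(\phi)=\int\phi\,d\Lambda$. Since $\|S_\Lambda(t)\|\le t$, the dominated convergence theorem shows that \eqref{cvdyn} follows from
\begin{equation}\label{cvmeas}
\Lambda_{\ba_p}(\phi)\to\Lambda(\phi)\quad\text{in the weak operator topology, for all }\phi\in C([0,+\infty]).
\end{equation}

(i) The maps $\phi\mapsto\Lambda_{\ba_p}(\phi)$ are linear and positive, and send $1$ to $I$. The spaces $C([0,+\infty])$ and $H$ are separable, so a subsequence converges in the sense of \eqref{cvmeas}. By the Riesz representation theorem, the limit is given by a response measure.

(ii) Let $r(\lambda)=(1+\lambda)^{-1}$, so that $\Lambda_\ba(r^k)=R_\ba^k$. The polynomials in $r$ are dense in $C([0,+\infty])$. Let $(\tilde H,\tilde\Lambda)$ be a Naimark dilation of $\Lambda$, and set $\tilde R=\tilde\Lambda(r)$. We bring the dilation back into $H$ by a device of Halmos \cite{Ha}. The orthogonal complements of $H_p$ in $\tilde H$ and in $H$ are both separable and of infinite dimension. Hence there is a unitary map $V_p:\tilde H\to H$ equal to the identity on $H_p$. The operator $T_p=V_p\tilde RV_p^{-1}$ is self-adjoint, $0\le T_p\le I$, and
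\[
\la T_p^k\bu,\bw\ra=\la\Lambda(r^k)\bu,\bw\ra\qquad\text{for all }\bu,\bw\in H_p,\ k\ge0 .
\]
By \eqref{strong}, there is a laminate $\ba_p$ such that $\|(R_{\ba_p}^k-T_p^k)\Pi_p\|\le1/p$ for all $k\le p$. This sequence satisfies \eqref{cvmeas}.

If $\Lambda$ is projection-valued, we also have
\[
\|\Lambda_{\ba_p}(\phi)\bu\|^2=\la\Lambda_{\ba_p}(\phi^2)\bu,\bu\ra\to\la\Lambda(\phi^2)\bu,\bu\ra=\|\Lambda(\phi)\bu\|^2 .
\]
The convergence in \eqref{cvmeas} is then strong, and so is the convergence in \eqref{cvdyn}.\qed

\section{Appendix}

We prove the approximation result used in Lemma \ref{lemrelease}. The idea is to add to $\bw$ two small bumps near the ends of a diameter of $\Om'$. The resulting field can hardly be translated without leaving $\Om'$.

\begin{lemma}\label{lemapprox}
Let $\bw\in\D$ and $\bt^1,\dots,\bt^M\in\E$ satisfy $\la\bw,\bt^j\ra=0$ for all $j$. For every $\e>0$ there are a polarized space $V$, a field $\tilde\bw\in\D\cap V^\perp$ and fields $\tilde\bt^j\in V$ such that
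\[
\|\tilde\bw-\bw\|+\sum_j\|\tilde\bt^j-\bt^j\|\le\e .
\]
\end{lemma}

\begin{proof}
The elements of $H'$ are extended by zero to $\R^2$. The constants $C$ depend only on $\Om'$, $\bw$ and the $\bt^j$.

\smallskip
\noindent\emph{A small set of translations.}
Choose $\bp,\bq\in\Om'$ close to the two ends of a diameter of $\overline{\Om'}$, and set
\[
B=\{\bs\in\R^2:\ \bp+\bs\in\Om',\ \bq+\bs\in\Om'\},\qquad r=(D^2-|\bp-\bq|^2)^{1/2}.
\]
The set $B$ is open and contains $0$. For $\bs\in B$ we have $|\bp-\bq\pm\bs|\le D$, so $|\bs|\le r$ by the parallelogram identity. The ends of a diameter lie on $\p\Om'$. We can therefore make $r>0$ as small as we wish, while ensuring that
\begin{equation}\label{sep}
\dist(\supp\bw,\p\Om')>r,\qquad\dist(\supp\bw,\bp)>2r .
\end{equation}
For $\beta>0$, consider the vector measure
\[
\bgam=(\gamma_1,\gamma_2)=(w_1+\beta\delta_\bp,\ w_2+\beta\delta_\bq)
\]
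and the closed subspace
\[
\mathcal Y=\{\bg\in H':\ g_1*\gamma_2=g_2*\gamma_1\text{ in }\R^2\}.
\]
By \eqref{sep}, for every $\kappa\in L^2(B)$,
\begin{equation}\label{kappa}
\kappa*\bgam\in\mathcal Y,\qquad(\kappa*\bgam)_1=\beta\tau_\bp\kappa\quad\text{on }\bp+B .
\end{equation}

\smallskip
\noindent\emph{Description of $\mathcal Y$.}
We claim that, for all but countably many $\beta$,
\begin{equation}\label{Ydesc}
\mathcal Y=\{\kappa*\bgam:\ \kappa\in L^2(B)\}.
\end{equation}
Let $H_0=\{\bg\in H':g_1=0\text{ on }\bp+B\}$. By \eqref{kappa}, every element of $\mathcal Y$ is the sum of a field $\kappa*\bgam$ and of an element of $\mathcal Y\cap H_0$. It is therefore enough to show that $\mathcal Y\cap H_0=\{0\}$. Define $A,A_0:H_0\to L^2(\R^2)$ by
\[
A\bg=\tau_\bq g_1-\tau_\bp g_2,\qquad A_0\bg=g_1*w_2-g_2*w_1 ,
\]
so that $g_1*\gamma_2-g_2*\gamma_1=\beta A\bg+A_0\bg$. The intersection of $\Om'+\bq$ and $\Om'+\bp$ is $\bp+\bq+B$, and $\tau_\bq g_1$ vanishes on this set. Hence $A$ is an isometry. The operator $A_0$ is Hilbert--Schmidt. If $\bg\in\mathcal Y\cap H_0$, then $A^*A_0\bg=-\beta\bg$. The compact operator $A^*A_0$ does not depend on $\beta$ and has at most countably many eigenvalues. This proves the claim. We fix $\beta$ such that \eqref{Ydesc} holds and
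\begin{equation}\label{beta}
\sqrt{r|B|}\le\beta\le2\sqrt{r|B|}.
\end{equation}

\smallskip
\noindent\emph{Approximation of $\bw$.}
Choose $\kappa\in C_c^\infty(B)$ with $0\le\kappa\le2/|B|$ and $\int\kappa=1$. Set $\tilde\bw=\kappa*\bgam\in\D\cap\mathcal Y$. Since $\|\kappa\|^2_{L^2(B)}\le2/|B|$, we have
\begin{equation}\label{apw}
\|\tilde\bw-\bw\|\le\|\kappa*\bw-\bw\|+\sqrt2\,\beta\|\kappa\|_{L^2(B)}\le C\sqrt r .
\end{equation}

\smallskip
\noindent\emph{Approximation of the tractions.}
Let $\bg=\kappa*\bgam$, with $\kappa\in L^2(B)$, be an arbitrary element of $\mathcal Y$. Then
\[
\la\bt^j,\bg\ra=\int_B\kappa(\bs)\Big(\la\bt^j,\tau_\bs\bw\ra+\beta t^j_1(\bp+\bs)+\beta t^j_2(\bq+\bs)\Big)\,d\bs .
\]
Since $\la\bt^j,\bw\ra=0$, we have $|\la\bt^j,\tau_\bs\bw\ra|\le Cr$ for $\bs\in B$. By \eqref{kappa}, $\|\kappa\|_{L^2(B)}\le\|\bg\|/\beta$. Using \eqref{beta} and $|B|\le\pi r^2$, we find
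\[
|\la\bt^j,\bg\ra|\le C(r+\beta)\frac{|B|^{1/2}}\beta\,\|\bg\|\le C\sqrt r\,\|\bg\| .
\]
In other words,
\begin{equation}\label{apt}
\dist(\bt^j,\mathcal Y^\perp)\le C\sqrt r .
\end{equation}

Write $\hat\gamma_\al(\xi)=\int e^{i\xi\cdot x'}d\gamma_\al$, and set $\bb=(\hat\gamma_2,-\hat\gamma_1)$. This function is Hermitian. Its components are entire, and they are not identically zero because each $\gamma_\al$ has an atom. The symmetric set
\[
O=\{\xi\in\R^2:\ \xi_1\xi_2\,\hat\gamma_1(\xi)\hat\gamma_2(\xi)\ne0\}
\]
is therefore dense. Let $V_\infty$ be the union of the polarized spaces \eqref{polar} built with this $\bb$ and with all sets of frequencies $S\subset O$. It is a vector space. A field $\bg\in H'$ is orthogonal to $V_\infty$ if and only if $\hat g_1\hat\gamma_2=\hat g_2\hat\gamma_1$ on $O$, that is, if and only if $\bg\in\mathcal Y$. So $V_\infty$ is a dense subspace of $\mathcal Y^\perp$.

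By \eqref{apt}, there are a polarized space $V\subset V_\infty$ and fields $\tilde\bt^j\in V$ such that $\|\tilde\bt^j-\bt^j\|\le C\sqrt r$. Moreover, $\tilde\bw\in\mathcal Y\subset V^\perp$. In view of \eqref{apw}, it remains to take $r$ small enough.
\end{proof}

\end{document}
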